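\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introplane}{Theorem~\ref{thm:plane}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{theorem}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\sech}{sech}

\title[Isoperimetric Tiles and Recurrence]{Regular Hyperbolic Tiles are Isoperimetric Exactly on Recurrent Surfaces}
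\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch, Li, Petty, and Xue proved that the regular $k$-gon with 120-degree angles minimizes the largest perimeter among tilings of closed hyperbolic surfaces with the same average area. We extend their theorem to every complete surface on which Brownian motion is recurrent, and we show that it fails on every other surface that this polygon tiles. In the hyperbolic plane it fails even for a single prototile, for every $k\ge7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2001, Hales \cite{hales} published his proof of the honeycomb conjecture. In hyperbolic geometry the role of the hexagon passes to the regular $k$-gon $R_k$ with $120^\circ$ angles, whose area $A_k$ and perimeter $P_k$ make sense for all real $k>6$. Hirsch, Li, Petty, and Xue \cite[Thm.~5.7]{hlpx} proved that if a \emph{closed} hyperbolic surface is tiled by curvilinear polygons of average area $A_k$, none with perimeter above $P_k$, then the tiling is the regular one. They asked whether the monohedral case survives in the hyperbolic plane $\HH^2$, and Di Giosia et al.\ \cite[Conj.~4.1]{digiosia} conjectured that it does.

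Our main theorem replaces compactness by a necessary and sufficient condition, the recurrence of Brownian motion. For infinitely many tiles, ``average area at least $A_k$'' means that the total shortfall below $A_k$ is finite and no larger than the total excess. It holds in particular if every tile has area at least $A_k$.

\begin{intromain}
Let $M$ be a complete hyperbolic surface and let $k>6$ be real.
\begin{enumerate}
\item Suppose that $M$ is recurrent. If a curvilinear polygonal tiling of $M$ has average area at least $A_k$ and all perimeters at most $P_k$, then $k$ is an integer and all tiles are equivalent to $R_k$.
\item Suppose that $M$ is transient and is tiled by $R_k$. Then $M$ has a polygonal tiling in which every tile has area $A_k$ and perimeter strictly less than $P_k$.
\end{enumerate}
\end{intromain}

Thus, on a surface that has any tiling of the kind considered in (1), all such tilings are regular if and only if the surface is recurrent. The closed case of (1) is the theorem of \cite{hlpx}. Theorem~\ref{thm:spectral} measures the failure in (2): the largest saving in perimeter that can be made on all tiles at once is comparable to the bottom $\lambda_0(M)$ of the spectrum of the Laplacian. In the plane one prototile is enough, so the conjecture of \cite{digiosia} is false for every $k$.

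\begin{introplane}
For every integer $k\ge7$, the hyperbolic plane has a monohedral tiling by a $2k$-gon of area $A_k$ and perimeter less than $P_k$.
\end{introplane}

For large area $A$, the least perimeter of a tile of $\HH^2$ is $A+O(1)$, while $R_k$ needs about $1.049A$ (Proposition~\ref{prop:large}). Convex tiles also beat $R_k$ for large $k$ (Proposition~\ref{prop:convex}). The Euclidean plane is recurrent, and there we obtain a uniqueness theorem for the infinite honeycomb (Proposition~\ref{prop:euclid}). As in \cite{hlpx}, our lower bounds concern the largest perimeter of a tile, not the average perimeter.

\subsection*{Methods}
Proposition~\ref{prop:deficit} assigns to each tile a deficit $D\ge0$, which controls the square of its distance from $R_k$. The main step, Corollary~\ref{cor:patch}, bounds the total deficit of any finite patch by the sum of $\sqrt D$ along its boundary. The error made by truncating is therefore small wherever the tiling is nearly regular. Some care is needed because the edges of irregular tiles may spiral (Lemma~\ref{lem:turning}). A cutoff argument, of the kind that proves Liouville theorems on recurrent manifolds, then forces $D=0$.

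On a transient surface we move the vertices of the regular tiling along the logarithmic gradient of a positive superharmonic function. Every tile gains at first order more than it loses at second order (Proposition~\ref{prop:deform}). For Theorem~\ref{thm:plane} we deform $R_k$ to a smaller equilateral tile and restore the area with $k-3$ bumps and three dents.

The use of Euler's formula together with concavity in the number of sides follows \cite{hlpx}. Replacing edges by chords and cancelling the signed areas in between is Hales's device \cite{hales}. Caroccia and Maggi \cite{cm} applied a quantitative polygonal inequality to honeycombs on flat tori. Tiles with unequal numbers of bumps and dents go back to the binary tiling of B\"or\"oczky \cite{boroczky}. Block and Weinberger \cite{bw} explained them by flows from infinity, and Margulis and Mozes \cite{mm} built unbalanced convex tiles by perturbing regular polygons.

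\section{Definitions}

All surfaces are connected, complete, and without boundary. They need not be orientable, and we assume nothing about their injectivity radius.

\begin{definition}[Tiling]
A \emph{curvilinear polygonal tiling} of $M$, or simply a \emph{tiling}, is a locally finite embedded multigraph with piecewise smooth edges and all degrees at least $2$, each of whose faces is an open disk bounded by a finite closed walk. The faces are the \emph{tiles}. We write $|Q|$ for the area of a tile $Q$; its \emph{perimeter} is the length of its boundary walk. A tiling is \emph{polygonal} if its edges are geodesic, and \emph{monohedral} if the lifts of its tiles to the universal cover are congruent. A tile is \emph{equivalent} to $R_k$ if its lift is congruent to $R_k$.
\end{definition}

\begin{definition}[Average Area]
A tiling has \emph{average area at least $A$} if
\[
\sum_Q(A-|Q|)_+<\infty\qquad\text{and}\qquad\sum_Q(A-|Q|)_+\le\sum_Q(|Q|-A)_+ .
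\]
For finitely many tiles this has the usual meaning. If $A>0$, the first condition implies $\inf|Q|>0$.
\end{definition}

\begin{definition}[Recurrence]\label{def:recurrent}
A surface $M$ is \emph{recurrent} if there are $f_j\in C_c^\infty(M)$ with $0\le f_j\le1$, $f_j\to1$ locally uniformly, and $\int|\nabla f_j|^2\to0$. Otherwise it is \emph{transient}. The \emph{bottom of the spectrum} is
\[
\lambda_0(M)=\inf_{0\ne f\in C_c^\infty(M)}\frac{\int|\nabla f|^2}{\int f^2}.
\]
\end{definition}

\begin{remark}
This definition is equivalent to recurrence of Brownian motion. On a transient surface every disk has positive capacity; that is, $\int|\nabla f|^2$ is bounded away from $0$ over all $f\in C_c^\infty(M)$ equal to $1$ on the disk \cite[Thm.~5.1]{grigoryan}. Closed surfaces are recurrent, and recurrent surfaces have $\lambda_0=0$.
\end{remark}

\begin{definition}[Regular Tile]
For real $k>6$, put
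\[
A_k=\frac{(k-6)\pi}3,\qquad \ell_k=2\cosh^{-1}\Bigl(\frac2{\sqrt3}\cos\frac\pi k\Bigr),\qquad P_k=k\ell_k .
\]
For integer $k$ these are the area, side length, and perimeter of $R_k$. As $k\to\infty$ we have $\ell_k=\log3+O(k^{-2})$ and $P_k/A_k\to(3\log3)/\pi=1.049\dots$.
\end{definition}

The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $k$.

\section{Hyperbolic Geometry}

We need a stable isoperimetric inequality for polygons that may cross themselves, and two facts about curves. Put
\[
\Phi(a,b)=\cos^{-1}(\cos a\sech b).
\]
An isosceles triangle with apex angle $2a$ and base $2b$ has base angles $\pi/2-\Phi(a,b)$ and area $2(\Phi(a,b)-a)$. Hence the regular $n$-gon of perimeter $P_k$ has area
\[
A(n)=2n\,\Phi\Bigl(\frac\pi n,\frac{P_k}{2n}\Bigr)-2\pi .
\]
We use this formula for all real $n\ge2$, so that $A(2)=0$ and $A(k)=A_k$. The following lemma is essentially \cite[Lemmas 5.4 and 5.5]{hlpx}; we include a short proof.

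\begin{lemma}\label{lem:concave}
The function $A(n)$ is strictly increasing and strictly concave on $[2,\infty)$. Its tangent line $\Lambda(n)=A_k+\sigma(n-k)$ at $n=k$ satisfies $\Lambda(0)>0$ and $0<\sigma<\pi/3$.
\end{lemma}

\begin{proof}
For $0<t<1/2$ let $a=\pi t$, $b=P_kt/2$, $F(t)=\Phi(a,b)$, $T=\tan a$, and $H=\tanh b$. Let $g=-\log\cos F=\log\sec a+\log\cosh b$. Then
\[
F'=g'\cot F,\qquad F''=\bigl(g''-g'^2/\sin^2F\bigr)\cot F,
\]
where $tg'=aT+bH$, $t^2g''=a^2(1+T^2)+b^2(1-H^2)$, and $\sin^2F=\sin^2a+H^2\cos^2a$. Since $\sin a<a<T$ and $b(1-H^2)<H<b$,
\begin{align*}
t^2g''\sin^2F&=a^2T^2+a^2H^2+b^2(1-H^2)\sin^2a+b^2H^2(1-H^2)\cos^2a\\
&<a^2T^2+abTH+abTH+b^2H^2=(tg')^2 .
\end{align*}
So $F''<0$, and $F(0)=0$. At $n=1/t$ this gives $A''=2t^3F''<0$ and $A'=2(F-tF')>0$.

At $t=1/k$ we have $F=\pi/6$, $\sqrt3\,T<1$, and $H^2=(1-3T^2)/4$. Therefore
\[
\sqrt3\,bH>\sqrt3\,H^2>\tfrac32T(1-\sqrt3\,T)>a(1-\sqrt3\,T),
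\]
and $\Lambda(0)=2F'-2\pi=2k\bigl(\sqrt3(aT+bH)-a\bigr)>0$. It follows that $\sigma<A_k/k<\pi/3$.
\end{proof}

A \emph{closed $n$-gon} is any cyclic sequence of $n\ge1$ points of $\HH^2$, joined by geodesic segments. Let $L$ be its length and $S$ its \emph{signed area}, the integral of its winding number. Thus $S=0$ if $n\le2$. The next result extends \cite[Prop.~3.7]{hlpx} to signed area. The Euclidean version of the computation of critical points appears in \cite{kps}.

\begin{proposition}\label{prop:polygon}
A closed $n$-gon with $n\ge3$ and $L\le P_k$ has $S\le A(n)$. Equality holds only for the counterclockwise convex regular $n$-gon of perimeter $P_k$.
\end{proposition}

\begin{proof}
A maximizer of $S$ exists by compactness, and it has $S>0$. Deleting its sides of length zero leaves an $m$-gon with $3\le m\le n$ and side lengths $s_j>0$. Let $h_j=\tanh(s_j/2)$, and let $\varphi_j$ be the turning angle from side $j-1$ to side $j$. Moving one end of side $j$ perpendicularly at unit speed sweeps out area at the rate $\int_0^{s_j}\sinh s\,ds/\sinh s_j=h_j$. Identify the tangent plane at vertex $j$ with $\CC$ so that the incoming direction is $1$. The gradients with respect to that vertex are then
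\[
\nabla_jL=1-e^{i\varphi_j},\qquad\nabla_jS=-ih_{j-1}-ih_je^{i\varphi_j}.
\]
Since $\HH^2$ has no closed geodesic, $\nabla L\ne0$. Hence $\nabla S=\tau\nabla L$ for some $\tau\ge0$, which says that
\begin{equation}\label{eq:lagrange}
(\tau-ih_j)e^{i\varphi_j}=\tau+ih_{j-1}\quad\text{for all }j.
\end{equation}
Taking moduli shows that all $h_j$ are equal, and then so are all $\varphi_j$. Also $\tau>0$, since otherwise $\varphi_j=\pi$ and $S=0$. Thus one orientation-preserving isometry carries each side to the next. It has finite order, so it is a rotation, and since $S>0$ its angle is $2\pi d/m$ for an integer $1\le d<m/2$. Consequently
\[
S=2m\Bigl(\Phi\Bigl(\frac{\pi d}m,\frac L{2m}\Bigr)-\frac{\pi d}m\Bigr).
\]
Now $\partial_b\Phi>0$ and $\partial_a\Phi=\tan a/\tan\Phi<1$. So $S\le A(m)\le A(n)$, with equality only if $d=1$, $L=P_k$, and $m=n$.
\end{proof}

For a stability theorem for convex Euclidean polygons, see \cite{in}.

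\begin{proposition}[Deficit]\label{prop:deficit}
There is a $\delta>0$, depending only on $k$, with the following property. For every closed $n$-gon with $n\ge1$ and $L\le P_k$, the \emph{deficit} $D=\Lambda(n)-S$ satisfies
\[
0\le P_k-L\le CD .
\]
If $D<\delta$, then $n=k$, and the vertices lie in counterclockwise order within $C\sqrt D$ of those of a copy of $R_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:concave} and Proposition~\ref{prop:polygon}, $D\ge0$, and $D$ is bounded away from $0$ for integers $n\ne k$. By compactness, $D$ is also bounded away from $0$ on $k$-gons outside any neighborhood of $R_k$, modulo orientation-preserving isometries. It remains to consider $k$-gons near $R_k$. We remove the isometries by fixing the first vertex and the direction of the first side.

Let $\tau>0$ be the multiplier in \eqref{eq:lagrange} for $R_k$, and let $\mathcal H$ be the Hessian of $\tau L-S$ at this critical point. By maximality, $\mathcal H\ge0$ on $\ker dL$. Suppose that $\xi\in\ker dL$ and $\mathcal H(\xi,\xi)=0$. Then $\mathcal H(\xi,\cdot)$ vanishes on $\ker dL$, so it equals $\dot\tau\,dL$ for some number $\dot\tau$. In other words, $(\xi,\dot\tau)$ solves the linearization of \eqref{eq:lagrange}. Comparing moduli, all $\dot h_j$ are equal, and they vanish because $\dot L=0$. Comparing arguments, all $\dot\varphi_j$ are equal, and they vanish because Gauss--Bonnet gives $\sum\dot\varphi_j=\dot S=\tau\dot L=0$. The vertices are smooth functions of the sides and angles, so $\xi=0$.

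Thus $\mathcal H$ is positive definite on $\ker dL$, and $\mathcal H+C\,dL^2$ is positive definite for large $C$. If $\rho$ denotes the distance of the polygon from $R_k$, Taylor's theorem gives
\[
D=A_k-S\ge\tau(P_k-L)-C(P_k-L)^2+c\rho^2\ge\tfrac\tau2(P_k-L)+c\rho^2
\]
for small $\rho$.
\end{proof}

\begin{lemma}[Bulges]\label{lem:bulge}
An arc in $\HH^2$ of length $L\le P_k$ whose chord has length $s$ lies within $C\sqrt{L-s}$ of the chord. The signed area between arc and chord is at most $C\sqrt{L-s}$ in absolute value.
\end{lemma}

\begin{proof}
In Fermi coordinates along a geodesic containing the chord, the metric is $\cosh^2y\,dx^2+dy^2\ge dx^2+dy^2$. So $|y|\le\sqrt{L^2-s^2}$ along the arc, and $x$ passes the ends of the chord by at most $L-s$. The signed area is $\pm\int\sinh y\,dx$.
\end{proof}

The \emph{turning} of a piecewise smooth curve without cusps is the integral of its signed geodesic curvature plus the sum of its signed exterior angles. A short simple arc can have enormous turning by spiraling about one end. Straight ends prevent this.

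\begin{lemma}[Turning]\label{lem:turning}
Let $\Theta$ be the turning of a piecewise smooth curve of length $L$ without cusps.
\begin{enumerate}
\item If the curve is a simple arc in $\HH^2$ that begins and ends with geodesic segments of length at least $r$, then $|\Theta|\le C_rL$, where $C_r$ depends only on $r$.
\item If it is a two-sided simple closed curve on a hyperbolic surface, then $|\Theta|\le2\pi+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the upper half-plane, the hyperbolic and Euclidean turnings of an arc differ by $\int dx/y$, which is at most its hyperbolic length in absolute value. Along a unit-speed geodesic, $\log y$ has the form $\mathrm{const}\pm s$ or $\mathrm{const}-\log\cosh s$. So on each end segment the range of $\log y$ has length at least $2h$, where $h=\frac12\log\cosh(r/2)$.

Consider the horizontal lines $\log y\in u+h\ZZ$. Averaging over $u$, we find such a family that crosses the arc transversally, away from corners, at most $L/h$ times. Both end segments are crossed, so there is no turning before the first crossing or after the last. Between consecutive crossings the arc is a simple cross-cut of a long Euclidean rectangle. Closing it along the boundary of the rectangle gives a Jordan curve with at most four added right angles and two other added corners. Its Euclidean turning is therefore at most $6\pi$ in absolute value. Hence $|\Theta|\le6\pi L/h+L$.

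(2) A contractible curve lifts to a Jordan curve, whose Euclidean turning is $\pm2\pi$. Any other curve lifts to an essential simple closed curve in an annular cover with metric $d\rho^2+g(\rho)^2dt^2$, where $g$ is $\cosh$ or $\exp$. Gauss--Bonnet on the annulus between the curve and a distant circle $\rho=\mathrm{const}$ gives $\Theta=\pm\int g'(\rho)\,dt$. Since $|g'|\le g$, we get $|\Theta|\le L$.
\end{proof}

\section{Tilings of Complete Hyperbolic Surfaces}\label{sec:tilings}

On a closed surface, Gauss--Bonnet bounds the average number of sides of a tile \cite[Lemma 4.3]{hlpx}. On a patch of an infinite tiling there is a boundary error, which \cite{hlpx} identifies as the obstacle in the plane. Proposition~\ref{prop:gb} shows that this error is controlled by the deficits along the boundary.

Throughout this section, fix a tiling of a hyperbolic surface $M$ with all perimeters at most $P_k$ and all areas at least some $a_0>0$. Constants may depend on $k$ and $a_0$. The graph is connected, and it is not a circle because $M$ is not a sphere or projective plane. We may therefore erase the vertices of degree $2$, and assume that all degrees are at least $3$.

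\begin{definition}[Regular Vertex]
Let $Q$ be a tile with $n_Q$ sides. Lift it to $\HH^2$, orient it counterclockwise, and replace each side by its chord. Let $S_Q$ and $D_Q=\Lambda(n_Q)-S_Q$ be the signed area and deficit of the resulting closed $n_Q$-gon. Call $Q$ \emph{good} if $D_Q<\delta$. A vertex $v$ is \emph{regular} if all tiles at $v$ are good. Put
\[
\varepsilon_v=\max\{\sqrt{D_Q}:Q\text{ has a corner at }v\}.
\]
\end{definition}

By Proposition~\ref{prop:deficit}, each side of $Q$ is at most $CD_Q$ longer than its chord. By Lemma~\ref{lem:bulge}, both its distance from the chord and the signed area between them are at most $C\sqrt{D_Q}$.

\begin{lemma}\label{lem:bounded}
In the lifted tiling of $\HH^2$, a ball of radius $2P_k$ meets at most $C$ tiles. Every $n_Q$, every $D_Q$, and every vertex degree is at most $C$.
\end{lemma}

\begin{proof}
Lifted tiles have diameter at most $P_k/2$ and area at least $a_0$, which gives the first claim. Given a lifted tile $Q$, take the part of the dual graph spanned by the tiles sharing a vertex with $Q$, together with everything it encloses. This connected plane multigraph lies in a ball of radius $P_k$, so it has $V\le C$ vertices. Each bounded face surrounds one vertex of the tiling and has at least three sides. By Euler's formula there are at most $3V$ edges. They include the duals of all edges at the vertices of $Q$, so $n_Q$ and the degrees are bounded. Finally $|S_Q|\le C$ by Proposition~\ref{prop:polygon}, so $D_Q\le C$.
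\end{proof}

\begin{lemma}[Straightening]\label{lem:straight}
If $\delta$ is small enough in terms of $k$, every regular vertex has degree $3$. Moreover, the edges can be redrawn, with lengths at most $C$ and without changing the vertices or the combinatorics of the lifted tiling, so that each edge leaving a regular vertex follows its chord as far as the midpoint.
\end{lemma}

\begin{proof}
We work in $\HH^2$; the construction commutes with deck transformations. If $k$ is not an integer there are no good tiles and nothing to prove. Otherwise fix $r>0$ small compared with $R_k$, and take $\delta$ so small that $\eta=C\sqrt\delta$ is much smaller than $r$. A good tile is a Jordan domain whose sides lie within $\eta$ of the corresponding sides of a copy of $R_k$. By winding numbers, it contains every point of that copy farther than $\eta$ from the boundary. At a regular vertex, successive chords make angles close to $2\pi/3$, all in the same sense. A fourth tile would overlap the first, so the degree is $3$.

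Let $e$ be an edge between two good tiles, and let $B$ be the closed disk of radius $r$ about the midpoint of its chord. The sum of the oriented boundaries of the two tiles, in which $e$ cancels, avoids $B$ and winds once around it. So no edge other than $e$ meets $B$. Replace the part of $e$ between its first and last points in $B$ by two radii. The new edge still lies within $\eta$ of its chord, and its two halves lie on opposite sides of the perpendicular bisector of the chord.

Now let $v$ be regular. The same winding argument, applied to its three tiles, shows that only the three edges at $v$ come within $r$ of the three half-chords at $v$. Replace the three half-edges at $v$ by these half-chords. The graph remains embedded, each good tile is still bounded by a counterclockwise Jordan curve, and the other tiles are unchanged. Each edge is traversed once in each direction, so the winding numbers of all tile boundaries still sum to $1$. Hence we again have a tiling.
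\end{proof}

For a set $U$ of tiles, let $\partial U$ be the set of vertices that belong both to a tile in $U$ and to a tile not in $U$.

\begin{proposition}[Gauss--Bonnet for Patches]\label{prop:gb}
For every finite set $U$ of tiles,
\[
\sum_{Q\in U}\Bigl(\frac\pi3(n_Q-6)-|Q|\Bigr)\le C\sum_{v\in\partial U}\varepsilon_v .
\]
\end{proposition}

\begin{proof}
Write $E=\sum_{\partial U}\varepsilon_v$. An irregular vertex has $\varepsilon_v\ge\sqrt\delta$, so $\partial U$ contains at most $CE$ irregular vertices.

Straighten the tiling by Lemma~\ref{lem:straight}. Glue the closed polygons of $U$ along the edges that have both sides in $U$, obtaining a compact surface $\Sigma$, possibly disconnected. Each boundary vertex of $\Sigma$ lies over a vertex of $\partial U$, with at most $C$ over each. Only boundary edges affect the total area. If both ends of such an edge are regular, it has been replaced by its chord, which changes the area by at most $C\varepsilon_v$ for either end $v$. Any other boundary edge changes the area by at most $C$. Hence
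\begin{equation}\label{eq:area}
|\Sigma|\le\sum_{Q\in U}|Q|+CE .
\end{equation}

Let $m_v$ be the number of corners at a vertex $v$ of $\Sigma$. The boundary of $\Sigma$ has as many edges as vertices, so counting corners gives
\[
6\chi(\Sigma)=\sum_{Q\in U}(6-n_Q)+\sum_{v\notin\partial\Sigma}(6-2m_v)+\sum_{v\in\partial\Sigma}(3-2m_v).
\]
The middle sum is at most $0$. By Gauss--Bonnet, $2\pi\chi(\Sigma)=\Theta-|\Sigma|$, where $\Theta$ is the total turning of $\partial\Sigma$ toward $\Sigma$. Therefore
\begin{equation}\label{eq:euler}
\frac\pi3\sum_{Q\in U}(n_Q-6)-|\Sigma|\le\sum_{v\in\partial\Sigma}\Bigl(\pi-\frac{2\pi}3m_v\Bigr)-\Theta .
\end{equation}

We bound the right side. Irregular vertices contribute at most $CE$ to the sum. At a regular vertex, the exterior angle of $\Sigma$ differs from $\pi-2\pi m_v/3$ by at most $C\varepsilon_v$, by Proposition~\ref{prop:deficit}. It remains to bound the turning of $\partial\Sigma$ away from regular vertices.

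Round off the boundary slightly into $\Sigma$ at irregular vertices and at cusps. This makes it embedded in $M$, and by Gauss--Bonnet it changes $\Theta$ as little as we like. An edge joining two regular vertices is a geodesic. A boundary arc that joins two regular vertices through $j\ge1$ irregular ones has length at most $Cj$. After trimming its ends a little, it lifts to a simple arc whose end segments are geodesics of length at least $\ell_k/3$. By Lemma~\ref{lem:turning}(1), its turning is at most $Cj$ in absolute value. By Lemma~\ref{lem:turning}(2), the same bound holds for a boundary component with $j\ge1$ vertices, all irregular. These contributions total at most $CE$. So the right side of \eqref{eq:euler} is at most $CE$, and \eqref{eq:area} completes the proof.
\end{proof}

Put $\vartheta=1-3\sigma/\pi$, which is positive by Lemma~\ref{lem:concave}.

\begin{corollary}\label{cor:patch}
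For every finite set $U$ of tiles,
\[
\sum_{Q\in U}\bigl(D_Q+\vartheta(|Q|-A_k)\bigr)\le C\sum_{v\in\partial U}\varepsilon_v .
\]
\end{corollary}

\begin{proof}
The difference $|Q|-S_Q$ is the sum of the signed areas between the sides of $Q$ and their chords. These cancel on each edge with both sides in $U$. With $E$ as above, the remaining ones total at most $CE$. Since $S_Q=A_k+\sigma(n_Q-k)-D_Q$,
\[
\sum_{Q\in U}\bigl(D_Q+(|Q|-A_k)-\sigma(n_Q-k)\bigr)\le CE .
\]
Proposition~\ref{prop:gb} says that $\sum_U\bigl(\frac\pi3(n_Q-k)-(|Q|-A_k)\bigr)\le CE$. Multiply this by $3\sigma/\pi$ and add.
\end{proof}

\section{Regular Tiles are Isoperimetric on Recurrent Surfaces}

The two parts of the main Theorem~\ref{thm:main} rest on Propositions~\ref{prop:energy} and~\ref{prop:deform}. The first bounds the deficits by the energy of an arbitrary test function.

\begin{proposition}\label{prop:energy}
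Consider a tiling as in Section~\ref{sec:tilings}, and choose a point $x_Q$ in each tile. For $f\in C_c^\infty(M)$, let $f_Q\ge0$ be the root mean square of the lift of $f$ over the ball of radius $P_k$ about a lift of $x_Q$. Then, with $C$ depending only on $k$ and $a_0$,
\[
\sum_Qf_Q^2\bigl(\tfrac12D_Q+\vartheta(|Q|-A_k)\bigr)\le C\int_M|\nabla f|^2,
\qquad\int_Mf^2\le C\sum_Qf_Q^2 .
\]
\end{proposition}

\begin{proof}
The second inequality holds because each ball contains its tile. For the first, note that only finitely many $f_Q$ are nonzero. Let $f_v^+$ and $f_v^-$ be the largest and smallest $f_Q$ among the tiles at $v$, and let $o_v=f_v^+-f_v^-$. Apply Corollary~\ref{cor:patch} to $U=\{Q:f_Q^2>t\}$ and integrate over $t>0$:
\[
\sum_Qf_Q^2\bigl(D_Q+\vartheta(|Q|-A_k)\bigr)\le C\sum_v\varepsilon_v\,o_v\,(f_v^++f_v^-).
\]
If $Q$ is a tile at $v$ with $\varepsilon_v=\sqrt{D_Q}$, then $f_v^++f_v^-\le2f_Q+o_v$. By Lemma~\ref{lem:bounded}, $\varepsilon_v\le C$, and each tile arises in this way from at most $C$ vertices. By the arithmetic--geometric mean inequality, the right side is at most
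\[
\frac12\sum_Qf_Q^2D_Q+C\sum_vo_v^2 .
\]

Let $B_v\subset\HH^2$ be the ball of radius $2P_k$ about a lift of $v$, and let $\bar f$ be the mean of $f$ on $B_v$. This ball contains the balls that define $f_Q$ for the tiles at $v$. The triangle inequality in $L^2$ and the Poincar\'e inequality give
\[
\bigl(f_Q-|\bar f|\bigr)^2\le C\int_{B_v}(f-\bar f)^2\le C\int_{B_v}|\nabla f|^2 ,
\]
so $o_v^2\le C\int_{B_v}|\nabla f|^2$. Finally $\sum_v\int_{B_v}|\nabla f|^2=\int_MN|\nabla f|^2$, where $N(x)$ counts the lifted vertices within $2P_k$ of a lift of $x$. By Lemma~\ref{lem:bounded}, $N\le C$.
\end{proof}

For the converse, suppose that $M$ is tiled by $R_k$. For a function $u$ on the tiles put
\[
\Lap u(Q)=\sum_{Q'}\bigl(u(Q)-u(Q')\bigr),
\]
where $Q'$ runs over the tiles across the $k$ sides of $Q$, with multiplicity. The following lemma is a standard discretization; compare \cite{kanai}.

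\begin{lemma}\label{lem:super}
If $M$ is transient, there is a function $u>0$ on the tiles with $\Lap u>0$ and $\Lap u\ge c\lambda_0(M)u$ everywhere.
\end{lemma}

\begin{proof}
On $\HH^2$, take a smooth partition of unity $\{\psi_Q\}$ that is invariant under the symmetries of the regular tiling, with $\psi_Q$ supported near $Q$ and equal to $1$ on a disk about its center. A finitely supported function $w$ on the tiles of $M$ then gives a function $f=\sum w(Q)\psi_Q$ in $C_c^\infty(M)$ with
\[
\int|\nabla f|^2\le C\langle\Lap w,w\rangle,\qquad\int f^2\ge c\langle w,w\rangle .
\]

Suppose that $\lambda_0(M)>0$. Then $\Lap\ge2\lambda$ on $\ell^2$, where $\lambda=c\lambda_0(M)$. The adjacency operator $k-\Lap$ has nonnegative entries, so its norm is at most $k-2\lambda$. For any tile $Q_0$, the series
\[
u=\sum_{j\ge0}\frac{(k-\Lap)^j\mathbf 1_{Q_0}}{(k-\lambda)^{j+1}}
\]
converges, is positive everywhere, and satisfies $\Lap u=\lambda u+\mathbf 1_{Q_0}$.

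Suppose that $\lambda_0(M)=0$. Disks in $M$ have positive capacity, so $\langle\Lap w,w\rangle$ is bounded away from $0$ when $w(Q_0)=1$. Hence the dual graph is transient \cite[Thm.~2.12]{woess}. It has a Green function, with $\Lap G(\cdot,Q)=\mathbf 1_Q$ and $0<G(\cdot,Q)\le G(Q,Q)$. Enumerate the tiles and take $u=\sum_j2^{-j}G(\cdot,Q_j)/G(Q_j,Q_j)$.
\end{proof}

\begin{proposition}\label{prop:deform}
There is a $t>0$, depending only on $k$, with the following property. If $M$ is tiled by $R_k$ and $u$ is any positive function on the tiles, then the tiling can be deformed so that each tile $Q$ becomes a $2k$-gon of area $A_k$ and perimeter at most
\[
P_k-t\,\frac{\Lap u(Q)}{u(Q)} .
\]
\end{proposition}

\begin{proof}
For adjacent tiles put
\[
J(Q,Q')=\frac{u(Q)-u(Q')}{u(Q)+u(Q')}=\tanh\Bigl(\frac12\log\frac{u(Q)}{u(Q')}\Bigr)\in(-1,1).
\]
Then $1-u(Q')/u(Q)=2J/(1+J)\le2J-J^2$, so
\begin{equation}\label{eq:riccati}
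2\sum_{Q'}J(Q,Q')\ge\frac{\Lap u(Q)}{u(Q)}+\sum_{Q'}J(Q,Q')^2 .
\end{equation}

Let $Q_1,Q_2,Q_3$ be the tiles at the three corners at a vertex $v$, and let $b_i$ be the unit vector bisecting the $i$th corner and pointing into it. Write $J_{ij}=J(Q_i,Q_j)$ and $z_i=\sum_{j\ne i}J_{ij}$, so that $z_1+z_2+z_3=0$. Move $v$ to $v'=\exp_v\xi_v$, where $\xi_v=\frac23t\sum z_ib_i$. Since $\langle b_i,b_j\rangle=-1/2$ for $i\ne j$, and $|J_{23}|\le|J_{12}|+|J_{13}|$,
\begin{equation}\label{eq:move}
\langle\xi_v,b_1\rangle=t(J_{12}+J_{13}),\qquad|\xi_v|\le Ct\bigl(|J_{12}|+|J_{13}|\bigr),
\end{equation}
and likewise for the other two corners.

Replace each edge $vw$ by a broken geodesic $v'm'w'$, with $m'$ on the perpendicular bisector of $vw$, chosen so that the closed polygon $vv'm'w'w$ has signed area zero. By the implicit function theorem, $m'$ is a smooth function of $(\xi_v,\xi_w)$ near $0$, where it is the midpoint. All displacements are at most $Ct$. So for small $t$ we obtain a tiling by $2k$-gons, each still of area $A_k$.

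The new perimeter of $Q$ is a smooth function of the vectors $\xi_v$ at its corners. To first order the points $m'$ have no effect, and a $120^\circ$ corner with inward bisector $b$ contributes $-\langle\xi_v,b\rangle$. By \eqref{eq:move}, the new perimeter is at most
\[
P_k-2t\sum_{Q'}J(Q,Q')+Ct^2\sum_{Q'}J(Q,Q')^2 .
\]
Take $t\le1/C$ and apply \eqref{eq:riccati}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a complete hyperbolic surface and let $k>6$ be real.
\begin{enumerate}
\item Suppose that $M$ is recurrent. If a curvilinear polygonal tiling of $M$ has average area at least $A_k$ and all perimeters at most $P_k$, then $k$ is an integer and all tiles are equivalent to $R_k$.
\item Suppose that $M$ is transient and is tiled by $R_k$. Then $M$ has a polygonal tiling in which every tile has area $A_k$ and perimeter strictly less than $P_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
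(1) The areas are bounded below, so Proposition~\ref{prop:energy} applies to the functions $f_j$ of Definition~\ref{def:recurrent}. The weights $(f_j)_Q$ lie in $[0,1]$ and tend to $1$. By Fatou's lemma,
\[
\frac12\sum_QD_Q+\vartheta\sum_Q(|Q|-A_k)_+\le\vartheta\sum_Q(A_k-|Q|)_+<\infty .
\]
Since the average area is at least $A_k$, every $D_Q$ is $0$. By Proposition~\ref{prop:deficit}, $k$ is an integer and the chords of each tile form a copy of $R_k$. Their total length is already $P_k$, so each side coincides with its chord.

(2) Apply Proposition~\ref{prop:deform} to the function of Lemma~\ref{lem:super}.
\end{proof}

The same two propositions determine how much can be saved on all tiles at once. Let $\mu_k(M)$ be the infimum of the numbers $P$ such that $M$ has a tiling with all areas at least $A_k$ and all perimeters at most $P$.

\begin{theorem}[Spectral Bound]\label{thm:spectral}
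For real $k>6$, every complete hyperbolic surface satisfies $\mu_k(M)\ge P_k-C\lambda_0(M)$. If $M$ is tiled by $R_k$, then
\[
c\lambda_0(M)\le P_k-\mu_k(M)\le C\lambda_0(M).
\]
The constants depend only on $k$.
\end{theorem}

\begin{proof}
Consider a tiling with areas at least $A_k$ and perimeters at most $P\le P_k$. Proposition~\ref{prop:energy}, with $a_0=A_k$, gives $(\inf D_Q)\int f^2\le C\int|\nabla f|^2$ for all $f$. Hence
\begin{equation}\label{eq:inf}
\inf_QD_Q\le C\lambda_0(M).
\end{equation}
By Proposition~\ref{prop:deficit}, $P_k-P\le CD_Q$ for every $Q$, which proves the first claim. The remaining inequality is trivial if $\lambda_0(M)=0$. Otherwise $M$ is transient, and it follows from Lemma~\ref{lem:super} and Proposition~\ref{prop:deform}.
\end{proof}

For a single prototile, less than recurrence is needed.

\begin{corollary}[Monohedral Tilings]
Let $k\ge7$ be an integer and let $\lambda_0(M)=0$. In a monohedral tiling of $M$ by tiles of area $A_k$, the tiles either are equivalent to $R_k$ or have perimeter greater than $P_k$.
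\end{corollary}

\begin{proof}
If the perimeter is at most $P_k$, then $\inf D_Q=0$ by \eqref{eq:inf}. By Proposition~\ref{prop:deficit} and Lemma~\ref{lem:bulge}, there are congruent copies of the prototile whose boundaries converge to that of $R_k$. So the prototile is $R_k$.
\end{proof}

\begin{example}
The Klein quartic has genus $3$ and is tiled by $R_7$. For $1\le d\le6$ it has regular covers with deck group $\ZZ^d$. They have polynomial growth, so $\lambda_0=0$, and they are recurrent exactly when $d\le2$ \cite{ls}. For $d\le2$, tiles of area $\pi/3$ and perimeter at most $P_7$ must all be regular heptagons. For $d\ge3$, all the perimeters can be made less than $P_7$, but their supremum cannot.
\end{example}

Hales \cite[\S2]{hales} notes that his theorem on the whole plane, being asymptotic, carries no uniqueness statement. A bound on each tile does give uniqueness.

\begin{proposition}[Euclidean Hexagons]\label{prop:euclid}
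If a tiling of the Euclidean plane has average area at least $1$ and all perimeters at most $P=2\sqrt[4]{12}$, then every tile is a regular hexagon of area $1$.
\end{proposition}

\begin{proof}
The plane is recurrent. Repeat the proof of Theorem~\ref{thm:main}(1) with $6$, $1$, and $P$ in place of $k$, $A_k$, and $P_k$, making the following changes. Now $A(n)=(P^2/4\pi)\,a\cot a$ with $a=\pi/n$. This is strictly increasing and strictly concave in $n$, because $a\cot a$ is decreasing and concave in $a$. Also $\Lambda(0)$ is a positive multiple of $\sin(\pi/3)-\pi/6>0$. In Proposition~\ref{prop:polygon}, $h_j=s_j/2$, and a critical polygon has $S=(L^2/4m)\cot(\pi d/m)$. In Proposition~\ref{prop:deficit}, $\sum\dot\varphi_j=0$ automatically. In Lemma~\ref{lem:turning}(1), use parallel lines $r/3$ apart that make angles of at least $\pi/4$ with both end segments. Gauss--Bonnet has no area term, so Proposition~\ref{prop:gb} bounds $\sum_U(n_Q-6)$, and Corollary~\ref{cor:patch} holds with $\vartheta=1$.
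\end{proof}

\section{Monohedral Tilings of the Hyperbolic Plane}

The tiles of Proposition~\ref{prop:deform} are generally not congruent to one another. To beat $R_k$ with one prototile we use a family of equilateral polygons. Margulis and Mozes \cite{mm} tile with equilateral polygons whose angles are at most $\pi/2$. Our tiles must meet three at a vertex, which calls for a different construction.

\begin{lemma}[Unbalanced Tiles]\label{lem:unbalanced}
Let $p,q\ge3$, and let $T$ be a convex equilateral $(p+q)$-gon in $\HH^2$ with $p$ consecutive sides marked $+$ and the other $q$ marked $-$. Suppose that the exterior angle is $\alpha$ between $+$ sides, $\gamma$ between $-$ sides, and $\beta$ at the two remaining corners. If
\[
\alpha+\beta+\gamma=\pi,
\]
then $T$ tiles $\HH^2$ edge-to-edge, with every $+$ side against a $-$ side.
\end{lemma}

\begin{proof}
We build a triangulation of the topological plane with directed edges, such that no triangle is a directed cycle and each vertex has $p$ consecutive outgoing and $q$ consecutive incoming edges.

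Suppose we have a horizontal path $\cdots\to v_i\to v_{i+1}\to\cdots$, and that each $v_i$ still needs at least one incoming and at least one outgoing edge above the path. Draw all the edges that $v_i$ needs, the incoming ones to the left of the outgoing ones, ending at new vertices on a higher line. Identify the end of the last edge at $v_i$ with the end of the first edge at $v_{i+1}$. Then join consecutive new vertices from left to right.

A triangle with base $v_i\to v_{i+1}$ has other sides $v_i\to w\to v_{i+1}$, so it is not a cycle. A triangle with top side $w\to w'$ and apex $v_i$ could be a cycle only if an outgoing edge at $v_i$ lay to the left of an incoming one. Each new vertex has either one edge below it, or an incoming edge at lower left and an outgoing edge at lower right. So its incoming edges are on its left, its outgoing edges are on its right, and there are at most two of each. Since $p,q\ge3$, it needs at least one more of each kind, and the step can be repeated.

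Start from a path whose vertices need one edge of each kind above, and $p-2$ outgoing and $q-2$ incoming edges below. Repeating the step upward and downward gives the triangulation.

Take a copy of $T$ for each vertex, with $+$ sides corresponding to outgoing edges, and glue according to the edges. Each triangle has a source, a sink, and a middle vertex. The three interior angles that meet there are $\pi-\alpha$, $\pi-\gamma$, and $\pi-\beta$, with sum $2\pi$. The result is a complete simply connected hyperbolic surface, which must be $\HH^2$.
\end{proof}

\begin{theorem}\label{thm:plane}
For every integer $k\ge7$, the hyperbolic plane has a monohedral tiling by a $2k$-gon of area $A_k$ and perimeter less than $P_k$.
\end{theorem}

\begin{proof}
Take $p=k-3$ and $q=3$. For $(s,\alpha)$ near $(\ell_k,\pi/3)$, form a chain of $p$ segments of length $s$ with exterior angles $\alpha$, and a chain of three segments of length $s$ with exterior angles $\gamma$. Near $\gamma=\pi/3$, increasing either exterior angle of the second chain brings its ends closer at a positive rate. So there is a smooth function $\gamma(s,\alpha)$ for which the two chains close up to a convex $k$-gon $T(s,\alpha)$, with $T(\ell_k,\pi/3)=R_k$. Both chains are symmetric in the perpendicular bisector of their common chord, so the two remaining exterior angles have a common value $\beta$.

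Let $S(s,\alpha)$ be the area. Gauss--Bonnet gives $S=(k-4)\alpha+2\beta+2\gamma-2\pi$, that is,
\[
2(\alpha+\beta+\gamma-\pi)=S(s,\alpha)-(k-6)\alpha .
\]
The right side vanishes at $R_k$. There $\partial S/\partial\alpha=0$ by Proposition~\ref{prop:polygon}, so its $\alpha$-derivative is $6-k\ne0$. By the implicit function theorem, it vanishes along a smooth curve $\alpha=\alpha(s)$. By Lemma~\ref{lem:unbalanced}, $T(s,\alpha(s))$ tiles $\HH^2$.

Put $s=\ell_k-t$ with $t>0$ small. This tile has perimeter $P_k-kt$ and area $A_k-(k-6)x$, where $0<x=O(t)$. Attach an isosceles triangle of base $s$ and area $x$ to each $+$ side, and remove a congruent one along each $-$ side. Each bump fills a dent, so the resulting $2k$-gon tiles. There are $k-6$ more bumps than dents, so its area is $A_k$. The triangles have height $O(t)$, so its perimeter is $P_k-kt+O(t^2)<P_k$.
\end{proof}

For large areas even the leading coefficient of $P_k$ is not optimal. Let $\mu(A)$ be the infimum of the perimeters of monohedral curvilinear tiles of $\HH^2$ of area $A$.

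\begin{proposition}[Large Tiles]\label{prop:large}
As $A\to\infty$,
\[
A+2\pi-O(1/A)\le\mu(A)\le A+4\sqrt3+O(1/A).
\]
\end{proposition}

\begin{proof}
The lower bound is the isoperimetric inequality $P^2\ge A^2+4\pi A$.

For the upper bound, let $L(s,x)$ be the length of the arc of constant curvature that bounds a lens of area $x$ over a chord of length $s$. By the first variation formula, $\partial L/\partial x$ is the curvature of the arc. The horocyclic arc over a chord of length $\log3$ has curvature $1$ and length $2/\sqrt3$, and meets the chord at angle $\pi/6$. By Gauss--Bonnet its lens has area $x_0=2/\sqrt3-\pi/3$. Hence, near $(\log 3,x_0)$,
\[
L(s,x)=x+\pi/3+O\bigl(|s-\log3|+(x-x_0)^2\bigr).
\]

Let $n-6$ be an integer nearest to $\sqrt3A/2$, and put $x=A/(n-6)-\pi/3=x_0+O(1/A)$. Apply Lemma~\ref{lem:unbalanced} to $R_n$ with $p=n-3$ and $q=3$. Attach a lens of area $x$ to each $+$ side and remove one along each $-$ side. The lenses are convex with angles less than $\pi/3$, so each removed lens lies in the triangle spanned by its side and the center of $R_n$. We obtain a tile of area $A_n+(n-6)x=A$ and perimeter
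\[
nL(\ell_n,x)=\frac{nA}{n-6}+O(1/A)=A+4\sqrt3+O(1/A).\qedhere
\]
\end{proof}

Restricting to convex tiles does not rescue the conjecture.

\begin{proposition}[Convex Tiles]\label{prop:convex}
There is an absolute constant $c>0$ such that, for all large real $k$, some convex polygon of area $A_k$ and perimeter at most $(1-c)P_k$ tiles $\HH^2$.
\end{proposition}

\begin{proof}
Consider the curve at distance $\rho$ from a geodesic, and a chord whose ends project to points $2\psi$ apart. By the formulas for a Saccheri quadrilateral, the length $s$ of the chord and its angle $\omega$ with the curve satisfy
\[
\tan\omega=\sinh\rho\tanh\psi,\qquad\cosh(s/2)=\cosh\psi\sec\omega .
\]
For $\alpha$ slightly below $\pi/3$, let $r(\alpha)=\tan(\alpha/2)\cot(3\alpha/2)\in(0,1)$. Given an integer $p>\max(3,1/r)$, choose $\psi$ with $\tanh\psi=r\tanh p\psi$, and then choose $\rho$ so that $\omega=\alpha/2$. A chain of $p$ consecutive chords has exterior angles $\alpha$. The long chord joining its ends meets the curve at angle $3\alpha/2$, so it meets the chain at angle $\alpha$. Reflecting in the long chord gives a convex equilateral $2p$-gon with $\gamma=\alpha$ and $\beta=\pi-2\alpha$. It tiles by Lemma~\ref{lem:unbalanced}, and its area is $(2p-6)\alpha$. Since $\tanh\psi<r$, its sides are shorter than
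\[
\bar s(\alpha)=2\cosh^{-1}\frac{\sec(\alpha/2)}{\sqrt{1-r(\alpha)^2}} .
\]

Because $r(\pi/3)=0$, we have $\bar s(\pi/3)=\log3$ and $\bar s'(\pi/3)=2/\sqrt3>(3\log3)/\pi$. So we can fix $\alpha_0<\pi/3$ with $\bar s(\alpha_0)/\alpha_0<(3\log3)/\pi=\lim P_k/A_k$. As $k\to\infty$, choose $p$ so that $\alpha=A_k/(2p-6)\to\alpha_0$. The tile then has area $A_k$, and its ratio of perimeter to area is at most $\bar s(\alpha_0)/\alpha_0+o(1)$.
\end{proof}

\begin{remark}
We have not determined the least-perimeter tile of $\HH^2$ for any particular area. Nor do we know whether $\mu(A)-A$ converges; a limit would lie between $2\pi=6.28\dots$ and $4\sqrt3=6.92\dots$. We also leave open whether $R_k$ is the best \emph{convex} tile of $\HH^2$ for small $k$.
\end{remark}

\end{document}
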